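# A short proof of the Oh–Shah circle counting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Oh–Shah asymptotic formula for circle packings invariant under a Kleinian group, in its full generality and with its explicit constant, directly from mixing of the geodesic flow. The count comes from integrating one explicit test function against the skinning measure. We also give an elementary proof that the skinning size is finite in the geometrically finite case.

## 1. Introduction

### The theorem

Let $\mathbb H^3=\{(z,h):z\in\mathbb C,\ h>0\}$ and $o=(0,1)$. Let $U$ be the unit tangent bundle, $\pi:U\to\mathbb H^3$ the projection and $g^t$ the geodesic flow. Write $v^+,v^-\in\hat{\mathbb C}$ for the forward and backward endpoints of $v\in U$. The Busemann function is $\beta_\xi(p,q)=\lim_{w\to\xi}(d(p,w)-d(q,w))$.

Let $\Gamma<\mathrm{PSL}_2(\mathbb C)$ be a non-elementary discrete group, possibly with torsion, with limit set $\Lambda$ and critical exponent $\delta>0$. Let $\{\nu_p\}$ be a $\Gamma$-invariant conformal density of dimension $\delta$ with support $\Lambda$, and put $\nu=\nu_o$. Define measures on $\mathbb C$ and on $U$ by
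$$
d\omega(z)=(1+|z|^2)^\delta\,d\nu(z),\qquad
dm(v)=e^{\delta\beta_{v^-}(o,\pi v)}e^{\delta\beta_{v^+}(o,\pi v)}\,d\nu(v^-)\,d\nu(v^+)\,dt,
$$
where $dt$ is length along geodesics. The measure $m$ is $\Gamma$-invariant. It induces the Bowen–Margulis–Sullivan measure $m^{\rm BMS}$ on $\Gamma\backslash U$.

Lines count as circles of infinite radius. For a circle $C$, let $r(C)$ be its radius, $\hat C$ the hyperbolic plane it bounds, and $C^\dagger$ the set of unit normal vectors to $\hat C$. The map $v\mapsto v^+$ is a bijection from $C^\dagger$ to $\hat{\mathbb C}\setminus C$. The *skinning measure* on $C^\dagger$ is
$$
d\sigma_C(v)=e^{\delta\beta_{v^+}(o,\pi v)}\,d\nu(v^+).
$$

Let $\mathcal P$ be a $\Gamma$-invariant set of circles, which may intersect, consisting of finitely many orbits $\Gamma C_i$. Its *skinning size* $\operatorname{sk}(\mathcal P)$ is the sum of the masses of the $\sigma_{C_i}$ on $\operatorname{Stab}_\Gamma(C_i)\backslash C_i^\dagger$. Put
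$$
N_T(E)=\#\{C\in\mathcal P:\ C\cap E\neq\emptyset,\ r(C)>1/T\}.
$$
We assume that $\mathcal P$ is *locally finite*: $N_T(E)<\infty$ for every $T>0$ and every bounded $E\subset\mathbb C$.

An *infinite bouquet* at $\xi\in\mathbb C$ consists of two infinite nested families of circles, all tangent at $\xi$, with radii tending to $0$, the two families being externally tangent to each other.

**Theorem** (Oh–Shah [OS1]).

**(A)** *Suppose that $|m^{\rm BMS}|<\infty$ and $\operatorname{sk}(\mathcal P)<\infty$. For every bounded Borel set $E\subset\mathbb C$ with $\omega(\partial E)=0$,*
$$
\lim_{T\to\infty}\frac{N_T(E)}{T^\delta}=\frac{\operatorname{sk}(\mathcal P)}{\delta\,|m^{\rm BMS}|}\,\omega(E).
$$

**(B)** *Suppose that $\Gamma$ is geometrically finite. If $\delta\le1$, suppose also that $\mathcal P$ contains no infinite bouquet at a parabolic fixed point of $\Gamma$. Then $\operatorname{sk}(\mathcal P)<\infty$, and the formula in* (A) *holds.*

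**(C)** *If $\mathcal P$ is infinite, then $\operatorname{sk}(\mathcal P)>0$.*

These statements comprise both main theorems of [OS1].

### Earlier proofs

The original proof rests on the companion paper [OS2]. That paper derives from mixing the equidistribution of the flowed *Lebesgue* measure of $C^\dagger$ towards the Burger–Roblin measure. It also proves the finiteness criterion needed for (B). The paper [OS1] then encodes circles as points of a homogeneous space $H\backslash G$ and analyses the counting regions in the decomposition $G=HA^+K$. It proves that these regions are stable under perturbation, smooths the count, and identifies a Burger–Roblin integral with $\omega(E)$. The recent survey [Oh, §2] outlines the proof through such translates of planes.

The simplest alternative of comparable scope that I know is due to Parkkonen and Paulin [PP2]. They count common perpendiculars between two convex sets in variable negative curvature, and obtain circle counts as an application. They also start from mixing. They thicken two normal bundles, flow them in opposite directions, and prove geometric estimates which turn intersections of the thickenings into common perpendiculars. Finiteness of skinning measures is proved separately in [PP1], by studying their decay in cusps.

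Under additional hypotheses there are proofs by spectral theory [KO, Ed], by exponential mixing [Pa], and by transfer operators [PU]. Some give error terms, but they do not cover the whole theorem.

### What is new

The contribution is the proof, which has three steps.

1. **Equidistribution (§3).** The flowed skinning measure converges to a multiple of $m$. This statement is known [OS2, PP1], and the idea of thickening and then applying mixing is due to Margulis [Mar]. We thicken each vector by a probability measure on its *whole* stable horosphere. Bounded convergence then replaces local product neighbourhoods and uniform estimates, and non-compactness needs no separate treatment.

2. **Counting (§4).** This is the main simplification. We choose a test function that cancels the density of the skinning measure exactly, so each circle to be counted receives weight one. No Haar or Burger–Roblin measure, Lie group decomposition, second convex set or construction of common perpendiculars is needed. Counting by unfolding goes back to work such as [EM], and the use of endpoint coordinates follows Roblin [Ro].

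3. **Finiteness (§5).** Seen from a cusp, there are only finitely many large circles up to translation. This reduces (B) to the convergence of $\sum n^{-\delta}$, with no shadow lemma or decay estimate for $\nu$. The two kinds of lines that occur correspond to the parabolic coranks $0$ and $1$ of [OS2].

No result of [OS1, OS2, PP1, PP2], and no orbit counting theorem, is assumed.

## 2. Background

We use two classical inputs. Neither concerns circles, and both also underlie the original proof.

**(M) Mixing.** *If $|m^{\rm BMS}|<\infty$, then $\nu$ has no atoms and the geodesic flow on $\Gamma\backslash U$ is mixing for $m^{\rm BMS}$.*

Mixing is due to Rudolph [Ru] and Babillot [Ba, Theorem 1]. See [Ro, Chapters 1 and 3] for both assertions with torsion allowed. The non-arithmeticity of the length spectrum assumed there holds for every non-elementary Kleinian group [Ki].

**(G) Geometrically finite groups.** *If $\Gamma$ is geometrically finite, then $|m^{\rm BMS}|<\infty$* [Su]. *The convex hull $\mathcal H\subset\mathbb H^3$ of $\Lambda$ is covered by the $\Gamma$-translates of a compact set and of finitely many horoballs centred at parabolic fixed points. If such a point is moved to $\infty$, and $L\subset\mathbb C$ is the group of translations in $\Gamma$, then $\Lambda\cap\mathbb C\subset Z+L$ for some compact $Z\subset\mathbb C$, and each $\Gamma$-orbit in $\mathbb H^3$ has bounded height.*

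See [Bo] for the geometric statements. The last one follows from Shimizu's lemma [Mas, II.C].

### Conventions, and proof of (C)

The formula in (A) is unchanged by rescaling $\nu$, so we take $\nu$ to be a probability measure. Put
$$
\sigma=\sum_{C\in\mathcal P}\sigma_C .
$$
This is a $\Gamma$-invariant measure on $U$. The sets $C^\dagger$ are disjoint, since a vector is normal to only one plane. Hence $\operatorname{sk}(\mathcal P)$ is the mass of $\sigma$ on $\Gamma\backslash U$.

If this mass is zero, then $\nu(\hat{\mathbb C}\setminus C)=0$, and so $\Lambda\subset C$, for every $C\in\mathcal P$. Since $\Lambda$ is infinite, $\mathcal P$ then has at most one element. This proves (C).

From now on $|m^{\rm BMS}|<\infty$. Fix a Borel set $\mathcal F\subset U$ meeting each $\Gamma$-orbit exactly once. If a non-trivial element of $\Gamma$ fixes $v$, then $v^+$ lies in the countable set of fixed points of such elements. As $\nu$ has no atoms, these vectors form a null set for both $m$ and $\sigma$. Thus the translates of $\mathcal F$ are disjoint up to null sets, and
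$$
|m^{\rm BMS}|=m(\mathcal F),\qquad \operatorname{sk}(\mathcal P)=\sigma(\mathcal F).
$$

## 3. Equidistribution

In §§3–4 we assume the hypotheses of (A) and put $\kappa=\sigma(\mathcal F)/m(\mathcal F)$.

**Lemma 1.** *For every $\phi\in C_c(U)$,*
$$
\lim_{t\to\infty}\int\phi\circ g^t\,d\sigma=\kappa\int\phi\,dm .
$$

*Proof.* Give $U$ an isometry-invariant Riemannian metric and let $\Phi=\sum_{\gamma\in\Gamma}\phi\circ\gamma$. The number of non-zero terms at a point is uniformly bounded, so $\Phi$ is bounded and uniformly continuous. Unfolding gives
$$
\int\phi\circ g^t\,d\sigma=\int_{\mathcal F}\Phi\circ g^t\,d\sigma,\qquad \int\phi\,dm=\int_{\mathcal F}\Phi\,dm .
$$

For $v\in U$ and $\xi\ne v^+$, let $v_\xi$ be the vector pointing from $\xi$ to $v^+$ that is based on the same horosphere centred at $v^+$ as $v$. Then $d(g^tv_\xi,g^tv)\to0$ as $t\to\infty$. Indeed, when $v^+=\infty$, these are two upward vertical vectors at equal heights.

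Fix $\varepsilon>0$. Let $\rho$ be the image of the product measure
$$
\sigma|_{\mathcal F}\times\nu\times\varepsilon^{-1}ds|_{[0,\varepsilon]}
$$
under the almost everywhere defined map $(v,\xi,s)\mapsto g^sv_\xi$. Its total mass is $\sigma(\mathcal F)<\infty$.

We claim that $\rho\ll m$. Let $\mathcal N$ be an $m$-null Borel set. By Fubini, $\nu$-almost every $y$ has the following property: for $\nu$-almost every $\xi$, the flow line from $\xi$ to $y$ meets $\mathcal N$ in a set of length zero. By the definition of $\sigma$, the point $y=v^+$ has this property for $\sigma$-almost every $v$. Hence $\rho(\mathcal N)=0$.

The projection of $\rho$ to $\Gamma\backslash U$ therefore has an integrable density with respect to $m^{\rm BMS}$. Mixing applies to an integrable function paired with a bounded one, by truncating the former. So
$$
\int\Phi\circ g^t\,d\rho\ \longrightarrow\ \frac{\sigma(\mathcal F)}{m(\mathcal F)}\int_{\mathcal F}\Phi\,dm=\kappa\int\phi\,dm .
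$$

The difference $\int\Phi\circ g^t\,d\rho-\int_{\mathcal F}\Phi\circ g^t\,d\sigma$ is the integral, against the product measure, of
$$
\big[\Phi(g^{t+s}v_\xi)-\Phi(g^tv_\xi)\big]+\big[\Phi(g^tv_\xi)-\Phi(g^tv)\big].
$$
The second bracket is bounded and tends to $0$ pointwise as $t\to\infty$, so its integral tends to $0$. The first is bounded in absolute value by $\sup_{0\le s\le\varepsilon}\|\Phi\circ g^s-\Phi\|_\infty$, which tends to $0$ with $\varepsilon$. Let $t\to\infty$ and then $\varepsilon\to0$. ∎

## 4. Counting: proof of (A)

### Coordinates

The horosphere centred at $z\in\mathbb C$ through $p=(w,h)$ has Euclidean diameter
$$
D(z,p)=\frac{|w-z|^2+h^2}{h}=\frac{|p-z|^2}{h}.
$$
We have $e^{\beta_z(o,p)}=D(z,o)/D(z,p)$ and $D(z,o)=1+|z|^2$. Therefore
$$
e^{\delta\beta_z(o,p)}\,d\nu(z)=D(z,p)^{-\delta}\,d\omega(z).
$$

For a vector $v$ with finite endpoints, put
$$
x=v^-,\qquad y=v^+,\qquad a=D(x,\pi v),\qquad b=D(y,\pi v).
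$$
The two horospheres are tangent at $\pi v$, so $ab=|x-y|^2$ by Pythagoras. We use $(x,y,a)$, with $x\neq y$ and $a>0$, as coordinates on this open subset of $U$. Its complement is null for $m$ and $\sigma$, because $\nu$ has no atoms. The flow $g^t$ multiplies $a$ by $e^t$ and $b$ by $e^{-t}$, and
$$
dm=(ab)^{-\delta}\,d\omega(x)\,d\omega(y)\,\frac{da}{a},\qquad d\sigma_C=b^{-\delta}\,d\omega(y). \tag{1}
$$

We can read off a circle from any of its normal vectors. The planes orthogonal to the geodesic from $x$ to $y$ are those whose reflection exchanges $x$ and $y$. They are the Apollonius surfaces $|p-x|=\lambda|p-y|$. The one through $\pi v$ has $\lambda^2=a/b$, by the formula for $D$. So if $(x,y,a)\in C^\dagger$, then
$$
C=\{z:|z-x|=\lambda|z-y|\},\qquad \lambda=\frac{a}{|x-y|},\qquad r(C)=\frac{a}{|1-\lambda^2|}. \tag{2}
$$
For the radius, note that when $\lambda\neq1$ the two points $x+\frac{\lambda}{\lambda\pm1}(y-x)$ are the ends of a diameter. The circle encloses $x$ exactly when $\lambda<1$.

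### The test function

Let $E$ be as in (A). Define
$$
n_T(E)=N_T(E)-N_{T/2}(E)=\#\{C\in\mathcal P:\ C\cap E\ne\emptyset,\ 1<T\,r(C)\le2\},
$$
and let $n'_T(E)$ count those of these circles that are contained in $E$.

**Lemma 2.** *If some point of $\Lambda\cap\mathbb C$ lies outside $\overline E$, then $T^{-\delta}n_T(E)$ and $T^{-\delta}n'_T(E)$ both tend to $\kappa\,\omega(E)(1-2^{-\delta})/\delta$.*

*Proof.* Choose $\psi\in C_c(\mathbb C)$ with $\psi\ge0$ and $\int\psi\,d\omega=1$, whose support $Y$ is disjoint from $\overline E$. On $X=(\mathbb C\setminus Y)\times(0,\infty)$ consider the measure $d\mu=d\omega(x)\,a^{-\delta-1}da$. For $F\in C_c(X)$ put
$$
\phi(x,y,a)=F(x,a)\,\psi(y)\,b^{\delta}.
$$
Since $x$ and $y$ stay apart on its support, $\phi\in C_c(U)$. By (1), with $T=e^t$, we have the exact identities
$$
\int\phi\,dm=\int F\,d\mu,\qquad \int\phi\circ g^t\,d\sigma=T^{-\delta}S_T(F),
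$$
where
$$
S_T(F)=\sum_{C\in\mathcal P}\ \int_{(x,y,a)\in C^\dagger}F(x,Ta)\,\psi(y)\,d\omega(y).
$$
Lemma 1 therefore says that
$$
T^{-\delta}S_T(F)\longrightarrow\kappa\int F\,d\mu. \tag{3}
$$

Let $A=E\times(1,2]$. Take $F_-,F_+\in C_c(X)$ with values in $[0,1]$, such that $F_-$ is supported in the interior of $A$ and $F_+=1$ on a neighbourhood of $\overline A$. We claim that for all large $T$,
$$
S_T(F_-)\le n'_T(E)\le n_T(E)\le S_T(F_+). \tag{4}
$$
The implied constants below depend only on $\operatorname{dist}(E,Y)>0$.

*First inequality.* Each circle contributes at most $1$ to $S_T(F_-)$. If $C$ contributes at all, there is $(x,y,a)\in C^\dagger$ with $y\in Y$ and $(x,Ta)\in\operatorname{supp}F_-$. Then $x\in E$ and $a\le2/T$, so $\lambda=O(1/T)$. By (2), $T\,r(C)=Ta+O(T^{-2})$. Also $C$ encloses $x$, so it lies within $O(1/T)$ of $x$. Since $\operatorname{supp}F_-$ is a compact subset of $\operatorname{int}(E)\times(1,2)$, for large $T$ we get $C\subset E$ and $1<T\,r(C)<2$.

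*Last inequality.* Suppose that $C$ is counted by $n_T(E)$. The disc it bounds lies within $4/T$ of $E$. So for large $T$, every $y\in Y$ lies outside this disc, and the normal vector $(x,y,a)\in C^\dagger$ pointing to $y$ has $x$ inside it. Thus $\operatorname{dist}(x,E)\le4/T$ and $\lambda<1$. By (2), $a\le r(C)\le2/T$. Again $\lambda=O(1/T)$ and $Ta=T\,r(C)+O(T^{-2})$. For large $T$ this gives $F_+(x,Ta)=1$ for every $y\in Y$. Hence $C$ contributes exactly $\int\psi\,d\omega=1$ to $S_T(F_+)$.

This proves (4). Since $\omega(\partial E)=0$, we have $\mu(\partial A)=0$. We may therefore choose $F_\pm$ with $\int F_\pm\,d\mu$ arbitrarily close to
$$
\mu(A)=\omega(E)\,\frac{1-2^{-\delta}}{\delta}.
$$
The lemma follows from (3) and (4). ∎

### Conclusion

For general $E$, choose an $\omega$-null line that strictly separates two points of $\Lambda\cap\mathbb C$. This is possible because only countably many lines in a given direction have positive measure. The line cuts $E$ into disjoint Borel sets $E_1,E_2$, and Lemma 2 applies to each. Moreover
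$$
n'_T(E_1)+n'_T(E_2)\le n_T(E)\le n_T(E_1)+n_T(E_2).
$$
So $T^{-\delta}n_T(E)\to\kappa\,\omega(E)(1-2^{-\delta})/\delta$.

Put $\Delta(T)=N_T(E)-\kappa\,\omega(E)T^\delta/\delta$. We have shown that for each $\varepsilon>0$ there is $T_0$ with
$$
|\Delta(T)-\Delta(T/2)|\le\varepsilon T^\delta\qquad(T\ge T_0).
$$
By local finiteness, $\Delta$ is bounded on $(0,T_0]$. Halving $T$ repeatedly gives
$$
|\Delta(T)|\le\frac{\varepsilon\,T^\delta}{1-2^{-\delta}}+\sup_{(0,T_0]}|\Delta|.
$$
Hence $\Delta(T)=o(T^\delta)$, which is (A). ∎

## 5. Finiteness: proof of (B)

By (G), we only have to prove $\sigma(\mathcal F)<\infty$. For any Borel set $W\subset U$,
$$
\sigma(\mathcal F\cap\Gamma W)\le\sum_{\gamma\in\Gamma}\sigma(\gamma^{-1}\mathcal F\cap W)=\sigma(W).
$$
The measure $\sigma$ is carried by
$$
\Sigma=\bigcup_{C\in\mathcal P}\{v\in C^\dagger: v^+\in\Lambda\}.
$$
So it suffices to cover $\Sigma$ by the $\Gamma$-translates of finitely many sets of finite $\sigma$-measure.

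Fix $q\in\mathcal H$. Since $\mathcal P$ has finitely many orbits, there is $R$ such that
$$
\text{every plane }\hat C,\ C\in\mathcal P,\text{ passes within distance }R\text{ of }\Gamma q. \tag{5}
$$

**Step 1: the vectors based in a compact set have finite measure.**

If $(z,h)\in\hat C$, then
$$
r(C)\ge h\qquad\text{and}\qquad\operatorname{dist}(z,C)\le h. \tag{6}
$$
Conversely, if $r(C)\ge h$ and $w\in C\cap\mathbb C$, then $\hat C$ contains a point $(z,h)$ with $|z-w|\le h$. So local finiteness says exactly that each compact subset of $\mathbb H^3$ meets only finitely many of the planes $\hat C$. In particular, local finiteness is preserved by Möbius changes of coordinates.

Over a compact set, only finitely many $\sigma_C$ contribute. Each has bounded density with respect to $\nu$ there, because $\beta_{v^+}(o,\pi v)\le d(o,\pi v)$. This proves the claim.

**Step 2: every $v\in\Sigma$ is based within $R+1$ of $\mathcal H$.**

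Let $v\in C^\dagger$ and move $v^+$ to $\infty$. Then $\hat C$ is a hemisphere, with centre $c$ and radius $r$ say, and $\pi v=(c,r)$. By (5), some $(z,h)\in\hat C$ is within $R$ of a point $\gamma q$. Since $\infty\in\Lambda$, the vertical ray above $\gamma q$ lies in $\mathcal H$. The vertical ray above $(z,h)$ stays within $R$ of that ray and passes through $(z,r)$. Finally, $d((z,r),(c,r))\le|z-c|/r\le1$.

Now enlarge the compact set and the horoballs in (G) by $R+1$. By Steps 1 and 2, it remains to cover the vectors of $\Sigma$ based in a single horoball $B$, centred at a parabolic fixed point $\xi$. Replacing $B$ by a $\Gamma$-translate, we may assume $\xi\in\mathbb C$.

Change coordinates so that $\xi$ becomes $\infty$ and $B=\{h\ge1\}$, transporting the conformal density. The measures $\sigma_C$ do not depend on the base point $o$, so (1) holds with the locally finite measure $\omega$ of the new coordinates. Let $L$ and $Z$ be as in (G).

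**Step 3: the circles of $\mathcal P$ whose planes meet $B$ form finitely many $L$-orbits.**

Let $V$ be the real span of $L$. The set $\Lambda\cap\mathbb C$ lies in $S=\{z:\operatorname{dist}(z,V)\le k\}$ for some $k$. The set $S\times(0,\infty)$ is hyperbolically convex, so it contains $\mathcal H$, and hence $\Gamma q$. Moreover $\Gamma q$ has bounded height and $V/L$ is compact. Thus $\Gamma q$ lies within bounded Euclidean distance of $L$.

Hyperbolic balls of radius $R$ about points of bounded height have bounded Euclidean diameter. By (5) and (6), every $C\in\mathcal P$ therefore passes within a fixed Euclidean distance of $L$. In other words, some $L$-translate of $C$ meets a fixed bounded set. If $\hat C$ meets $B$, then $r(C)\ge1$, and local finiteness leaves only finitely many possibilities for that translate.

**Step 4: each of these orbits contributes a finite amount.**

Fix one such orbit $\mathcal O=\{C+\ell:\ell\in L\}$. If $C$ is not a line, then $\hat C\cap B$ is compact, and Step 1 applies.

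Suppose that $C$ is a line. Every vector of $\Sigma$ that is based in $B$ and normal to a plane of this orbit has an $L$-translate in
$$
W=\bigcup_{C'\in\mathcal O}\{v\in C'^\dagger:\ \pi v\in B,\ v^+\in Z\}.
$$
The vector of $C'^\dagger$ pointing to $y$ is based at height $\operatorname{dist}(y,C')$ and has $b=2\operatorname{dist}(y,C')$. By (1),
$$
\sigma(W)=\int_Z\ \sum_{\substack{C'\in\mathcal O\\ \operatorname{dist}(y,C')\ge1}}\big(2\operatorname{dist}(y,C')\big)^{-\delta}\,d\omega(y).
$$
The displacements of $C$ by $L$, measured perpendicular to $C$, form a subgroup of $\mathbb R$. It is discrete by local finiteness, so there are two cases.

- The orbit $\mathcal O$ is a single line. Then $\sigma(W)\le\omega(Z)<\infty$.
- The orbit $\mathcal O$ is a doubly infinite family of parallel lines with constant spacing $s>0$. In the original coordinates it contains an infinite bouquet at $\xi$. By hypothesis $\delta>1$, and so
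$$
\sigma(W)\le2\,\omega(Z)\sum_{n\ge0}(1+ns)^{-\delta}<\infty .
$$

Hence $\operatorname{sk}(\mathcal P)<\infty$, and (A) applies. This proves (B) and completes the proof of the theorem. ∎

## References

[Ba] M. Babillot, *On the mixing property for hyperbolic systems*, Israel J. Math. 129 (2002), 61–76.

[Bo] B. H. Bowditch, *Geometrical finiteness for hyperbolic groups*, J. Funct. Anal. 113 (1993), 245–317.

[Ed] S. C. Edwards, *Counting circles in Kleinian circle packings*, arXiv:2611.16328.

[EM] A. Eskin and C. McMullen, *Mixing, counting, and equidistribution in Lie groups*, Duke Math. J. 71 (1993), 181–209.

[Ki] I. Kim, *Length spectrum in rank one symmetric space is not arithmetic*, Proc. Amer. Math. Soc. 134 (2006), 3691–3696.

[KO] A. Kontorovich and H. Oh, *Apollonian circle packings and closed horospheres on hyperbolic 3-manifolds*, J. Amer. Math. Soc. 24 (2011), 603–648.

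[Mar] G. A. Margulis, *On Some Aspects of the Theory of Anosov Systems*, Springer, 2004.

[Mas] B. Maskit, *Kleinian Groups*, Springer, 1988.

[Oh] H. Oh, *Dynamics and rigidity through the lens of circles*, Proceedings of the ICM 2026, Vol. 2, 240–271; arXiv:2510.10771.

[OS1] H. Oh and N. Shah, *The asymptotic distribution of circles in the orbits of Kleinian groups*, Invent. Math. 187 (2012), 1–35; arXiv:1004.2130.

[OS2] H. Oh and N. Shah, *Equidistribution and counting for orbits of geometrically finite hyperbolic groups*, J. Amer. Math. Soc. 26 (2013), 511–562.

[Pa] W. Pan, *Effective equidistribution of circles in the limit sets of Kleinian groups*, arXiv:1602.00318.

[PP1] J. Parkkonen and F. Paulin, *Skinning measures in negative curvature and equidistribution of equidistant submanifolds*, Ergodic Theory Dynam. Systems 34 (2014); arXiv:1202.6398.

[PP2] J. Parkkonen and F. Paulin, *Counting common perpendicular arcs in negative curvature*, Ergodic Theory Dynam. Systems 37 (2017); arXiv:1305.1332.

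[PU] M. Pollicott and M. Urbański, *Asymptotic counting in conformal dynamical systems*, arXiv:1704.06896.

[Ro] T. Roblin, *Ergodicité et équidistribution en courbure négative*, Mém. Soc. Math. Fr. 95 (2003).

[Ru] D. J. Rudolph, *Ergodic behaviour of Sullivan's geometric measure on a geometrically finite hyperbolic manifold*, Ergodic Theory Dynam. Systems 2 (1982), 491–512.

[Su] D. Sullivan, *Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups*, Acta Math. 153 (1984), 259–277.
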